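# Microwave-sustained oscillations of a quasi-fluxon bubble: Cutoff frequencies from the full sine-Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically a two-dimensional quasi-fluxon bubble held by an annular force in a disk-shaped Josephson junction and driven by a uniform microwave field. Simulations have suggested that the bubble wall follows the field up to a cutoff and then oscillates at its own frequency. We prove that both regimes exist in the full sine-Gordon equation, for almost every stable bubble and sufficiently weak damping $\gamma$. Off resonance, the bubble locks to the field. Near the sum of the wall frequency and a radial plasma frequency, locking fails at explicit cutoffs. The wall then oscillates for all time close to its natural frequency, with an amplitude of order $\sqrt\gamma$, although the drive is only of order $\gamma$. We obtain the threshold, the amplitude, the frequency shift and a hysteresis. Nonradial perturbations are included.

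## I. Introduction

Kinks under ac driving have been studied mostly in one dimension, through collective coordinates [1], high-frequency averaging [2] and multiple-scale expansions [3]. In two dimensions a ring-shaped kink collapses, unless a coaxial dipole current holds it in place [4]. Castro-Montes, Figueroa, Marín and García-Ñustes [5] simulated such a bubble in a microwave field. Below a cutoff, they found a response at the driving frequency $\Omega$ with an amplitude close to $\Omega^{-2}$. Above it, the wall detached and oscillated at its natural frequency. They interpreted this with a forced harmonic oscillator.

That model cannot sustain detachment, since with any damping a linear oscillator ends up at the forcing frequency. It therefore remained open whether detachment is more than a transient, and what would set the cutoff.

This article proves that permanent detachment occurs, and computes its cutoffs at weak damping. The field feeds the wall mode together with a plasma mode. This mechanism is the classical combination resonance [6,7], familiar from optomechanics [8]. Zhang *et al.* [9] recently found a related self-oscillation of a pinned magnetic soliton lattice, using simulations and coupled-mode theory. The closest rigorous results we know of construct responses at the forcing frequencies [10], or justify deterministic amplitude equations on a finite interval of slow time [11]. Our contribution is a proof for the two-dimensional field equation that holds for all time, with hypotheses verified for almost every bubble.

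Section II describes the bubble and its modes, and Sec. III states the results. Section IV derives a two-mode model and proves that the junction follows it. Section V gives conclusions and limitations.

## II. Stable quasi-fluxon bubbles in a finite junction: Normal modes

On the disk $D=\{r<\ell\}$, the phase obeys
$$
\partial_{tt}\phi-\nabla^2\phi+\gamma\partial_t\phi+\sin\phi=F(r)+\epsilon\sin\Omega t. \tag{1}
$$
As in Refs. [4,5], the bubble and the force that supports it are
$$
\phi_+=4\arctan[A\,\mathrm{sech}(Br)],\qquad F=-\nabla^2\phi_++\sin\phi_+ ,
$$
where $A=\sinh(Br_0)$ and $r_0$ is the bubble radius. At the rim we impose $\partial_r\phi=\phi_+'(\ell)$. This flux is exponentially small in $B(\ell-r_0)$ and makes $\phi_+$ an exact equilibrium. Only Proposition 1 uses the explicit profile. Theorems 1 and 2 apply equally to a smooth radial equilibrium with zero flux.

Put $s=\sin\phi_+$, $c=\cos\phi_+$ and $u=\phi-\phi_+$. Then
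$$
\partial_{tt}u+\gamma\partial_tu+Lu=\epsilon\sin\Omega t+\mathcal N(u),\qquad
\mathcal N(u)=s(1-\cos u)+c(u-\sin u), \tag{2}
$$
where $L=-\nabla^2+c$ has Neumann conditions. Solutions exist for all time, because $\mathcal N$ is globally Lipschitz on $L^2$. We measure them by
$$
\|u\|_*=\|u\|_{H^{1/2}}+\|\partial_tu\|_{H^{-1/2}} .
$$

We assume throughout that the bubble is stable, $L>0$. Let $\psi_j$ be real orthonormal modes of $L$, each with a definite azimuthal number, and let $\omega_j^2$ be their eigenvalues. We write
$$
\chi_j=\psi_j/\sqrt{2\omega_j},\qquad R(\lambda)=(L-\lambda^2)^{-1}.
$$
The ground state $\psi_0$ is the *wall mode*, and $\psi_k$ denotes one fixed excited radial mode. Large bubbles with $B>1$ are stable, and $\omega_0\approx0.35$ for $B=1.2$ [4,5]. In a large disk, their excited radial modes are plasma modes with $\omega_k\gtrsim1$.

Set $\Omega_k=\omega_0+\omega_k$ and $w=R(\Omega_k)1$. With all integrals taken over $D$, define
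$$
\begin{aligned}
g&=-\int s\,w\,\chi_0\chi_k,\\
\beta_{jj}&=\tfrac12\int c\chi_j^4+\int s\chi_j^2\,\big[R(0)+\tfrac12R(2\omega_j)\big](s\chi_j^2),\qquad j=0,k,\\
\beta_{0k}&=\int c\chi_0^2\chi_k^2+\int s\chi_0^2\,R(0)(s\chi_k^2)
+\int s\chi_0\chi_k\,\big[R(\omega_k+\omega_0)+R(\omega_k-\omega_0)\big](s\chi_0\chi_k),\\
K&=\beta_{00}+2\beta_{0k}+\beta_{kk}.
\end{aligned}\tag{3}
$$
We use two conditions.

- **(H1)** The frequencies $\omega_j$, with each cosine–sine pair counted once, are linearly independent over the rationals.
- **(H2)** $g\ne0$ and $K\neq0$.

Condition (H1) ensures that the resolvents in Eq. (3) exist. We choose the sign of $\psi_k$ so that $g>0$.

**Proposition 1.** *For almost every $(A,B,\ell)$ such that $L>0$ and $|\phi_+(\ell)|<\pi/2$, condition (H1) holds, and (H2) holds for every excited radial mode.*

The inequality on $\phi_+(\ell)$ says that the rim lies outside the wall.

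## III. Locking and detachment under a microwave field

We begin with the regime in which the wall follows the field.

**Theorem 1 (locking).**

*(a) Assume (H1). Let $\Omega>0$ differ from all $\omega_j/n$, $n\in\mathbb N$, and from all $\omega_i+\omega_j$. Fix $M_0>0$. For small $\gamma>0$ and $|\epsilon|\le M_0\gamma$, there is a $2\pi/\Omega$-periodic solution*
$$
u_L=\epsilon\,[R(\Omega)1]\sin\Omega t+O(\gamma^2).
$$
*It attracts exponentially every solution with $\|u(0)\|_*\le M_0\gamma$.*

*(b) Fix any $\gamma>0$ and $\epsilon$. For large $\Omega$, there is a periodic solution $u_L=-\epsilon\Omega^{-2}\sin\Omega t+O(\Omega^{-3})$. It attracts a ball of initial data whose radius is independent of $\Omega$.*

Part (b) is elementary. It establishes the inverse-square law of Ref. [5] at any damping, and it shows that a stable locked state exists at all high frequencies.

Our main result concerns the resonances excluded from part (a). Fix $\mu>0$ and $\sigma\in\mathbb R$, and set
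$$
\epsilon=\mu\gamma/g,\qquad \Omega=\Omega_k+\gamma\sigma .
$$
For $\mu>1$, write $\kappa=\sqrt{\mu^2-1}$ and $\tilde\sigma=\sigma\,\mathrm{sgn}K$. Given $\zeta=(\zeta_0,\zeta_k)\in\mathbb C^2$, consider the initial data
$$
u=2\sqrt\gamma\sum_{j=0,k}\chi_j\,\mathrm{Re}\,\zeta_j+O(\gamma),\qquad
\partial_tu=2\sqrt\gamma\sum_{j=0,k}\omega_j\chi_j\,\mathrm{Im}\,\zeta_j+O(\gamma). \tag{4}
$$
The remainder is any perturbation, radial or not, with $\|\cdot\|_*\le M_0\gamma$.

**Theorem 2 (detachment).** *Assume (H1) and (H2). The following hold when $\gamma$ is small enough, depending on $\mu,\sigma,\zeta$ and $M_0$.*

*(a) A locked state $u_L=\epsilon w\sin\Omega t+O(\gamma^2)$ exists. It is asymptotically stable if $\mu^2<1+\sigma^2$ and unstable if $\mu^2>1+\sigma^2$.*

*(b) Let $\mu>1$ and $\tilde\sigma<\kappa$. There is a nonempty open set $\mathcal B\subset\mathbb C^2$, independent of $\gamma$, such that for $\zeta\in\mathcal B$ and all sufficiently late times,*
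$$
u=2\sqrt{\gamma n_*}\,\big[\chi_0\cos\vartheta(t)+\chi_k\cos\big(\Omega t-\vartheta(t)-\Phi_*\big)\big]+O(\gamma) \tag{5}
$$
*in $H^{1/2}$. Here*
$$
n_*=\frac{\kappa-\tilde\sigma}{|K|},\qquad e^{i\Phi_*}=\frac{1+i\kappa\,\mathrm{sgn}K}{\mu},\qquad
\dot\vartheta=\omega_0+\frac\gamma2\big[\sigma-(\beta_{00}-\beta_{kk})n_*\big]+O(\gamma^{3/2}). \tag{6}
$$

*(c) If $\mu>1$ and $|\sigma|<\kappa$, then $\mathcal B$ contains every $\zeta$ with $|\zeta_0|\ne|\zeta_k|$.*

*(d) If $\mu<1$, or if $\mu>1$ and $\tilde\sigma>\kappa$, then every solution with data (4) converges to $u_L$.*

In physical units, the threshold is $\epsilon=\gamma/g$, and the cutoff frequencies are, to leading order,
$$
\boxed{\;\Omega_\pm=\omega_0+\omega_k\pm\sqrt{g^2\epsilon^2-\gamma^2}\;} \tag{7}
$$
Between them, a wall displaced along $\psi_0$ and released from rest ($\zeta_0\neq0$, $\zeta_k=0$) detaches permanently. Its oscillation near $\omega_0$ exceeds the direct response at $\Omega$ by a factor of order $\gamma^{-1/2}$.

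Suppose $K>0$. The locked state then loses stability at $\Omega_-$, where the detached state already has a finite amplitude. That amplitude falls as $(\Omega_+-\Omega)^{1/2}$, and locking returns at $\Omega_+$. Below $\Omega_-$ the two states coexist, which gives hysteresis. For $K<0$ the two cutoffs exchange roles.

## IV. Two-mode approach

As in Kapitza's method, we first remove the forced oscillation and then study the slow motion around it. Write $\theta=\Omega t$ and $\delta=\sqrt\gamma$.

### A. The locked state

Suppose that $\epsilon=O(\gamma)$, that $\Omega=\Omega_*+O(\gamma)$, and that no integer multiple of $\Omega_*$ is an eigenfrequency. This covers Theorem 1(a) with $\Omega_*=\Omega$. By (H1), it also covers Theorem 2 with $\Omega_*=\Omega_k$. Put $w=R(\Omega_*)1$.

We work in the Banach algebra of series $\sum\hat u_ne^{in\theta}$ with $\sum\|\hat u_n\|_{H^{5/4}}<\infty$. The space $H^{5/4}$ is the domain of $L^{5/8}$ and embeds in $L^\infty$. Periodic solutions satisfy
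$$
u=G[\epsilon\sin\theta+\mathcal N(u)],\qquad G_n=(L-n^2\Omega^2+i\gamma n\Omega)^{-1},
$$
where $G$ acts as $G_n$ on the $n$th harmonic.

Each $G_n$ stays bounded as $\gamma\to0$, and $\|G_n\|\le(\gamma|n|\Omega)^{-1}$ for $n\ne0$. Hence $\|G\|=o(1/\gamma)$. On a ball of radius $C\gamma$, the Lipschitz constant of $\mathcal N$ is $O(\gamma)$. The map is therefore a contraction, with a fixed point $u_L$.

Let $u_1=\epsilon w\sin\theta$. Then $G[\epsilon\sin\theta]=u_1+O(\gamma^2)$. Also $G[su_1^2]=O(\gamma^2)$, since only the harmonics $0,\pm2$ enter. It follows that $\|u_L-u_1\|\le C\gamma^2+o(1)\|u_L-u_1\|$, so
$$
u_L=\epsilon w\sin\theta+O(\gamma^2). \tag{8}
$$
The bound on $G_n$ also gives $\partial_tu_L=O(\gamma)$.

For Theorem 1(b), $\gamma$ is fixed and $\|G\|$ is bounded for $\Omega\ge1$. With $p_\pm=-\Omega^2\pm i\gamma\Omega$,
$$
G_{\pm1}1=p_\pm^{-1}(1-G_{\pm1}c)=-\Omega^{-2}+O(\Omega^{-3}).
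$$
The same contraction yields the stated $u_L$, with $\|u_L\|_*=O(1/\Omega)$. The difference $v=u-u_L$ solves the exponentially stable linear equation, with a force of $H^{-1/2}$ norm at most $C(\Omega^{-2}+\|v\|_*)\|v\|_*$. Gronwall's inequality proves part (b).

### B. Amplitude equations

We now take the setting of Theorem 2. Let $v=u-u_L$, $\hat\omega=L^{1/2}$ and $\mathcal J=(2\hat\omega)^{-1/2}$. The complex field
$$
a=2^{-1/2}\big[\hat\omega^{1/2}v+i\hat\omega^{-1/2}(\partial_tv+\gamma v/2)\big]
$$
has an $L^2$ norm $\|a\|$ equivalent to $\|v\|_*$. It satisfies
$$
\dot a=-\big(i\hat\omega+\tfrac\gamma2\big)a+i\mathcal J\mathcal F(\theta,v),\qquad v=\mathcal J(a+\bar a), \tag{9}
$$
where $\mathcal F=\mathcal N(u_L+v)-\mathcal N(u_L)+\gamma^2v/4$. By Eq. (8), for $|v|\le C\delta$,
$$
\mathcal F=\tfrac12sv^2+\tfrac16cv^3+\epsilon sw\,v\sin\theta+O(\delta^3|v|),
$$
and the $v$ derivative of the remainder is $O(\delta^3)$.

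We seek an approximate solution $U=U_1+U_2+U_3$ depending on $\theta$ and on $z=(z_0,z_k)$, with $|z|\le M\delta$. Start from $U_1=z_0\psi_0+z_k\psi_k$, and write $v_p=\mathcal J(U_p+\bar U_p)$ and $V=v_1+v_2+v_3$.

Let $\mathcal D$ denote differentiation along $\dot z_j=-i\omega_jz_j$, $\dot\theta=\Omega_*$. On each monomial in $z,\bar z,e^{\pm i\theta}$ it acts as $-i\lambda$, with $\lambda\in\mathbb Z\omega_0+\mathbb Z\omega_k$. We solve
$$
\begin{aligned}
(\mathcal D+i\hat\omega)U_2&=\tfrac i2\mathcal J(sv_1^2),\\
(\mathcal D+i\hat\omega)U_3+\sum_{j=0,k}h_j\psi_j&=i\mathcal J\big(sv_1v_2+\tfrac16cv_1^3+\epsilon sw\,v_1\sin\theta\big).
\end{aligned}
$$
By (H1), $\hat\omega-\lambda$ is invertible unless $\lambda=\omega_0$ or $\omega_k$. This happens only in the second equation, where $h_j$ absorbs the resonant component. The coefficients of $U$ lie in the domain of $\hat\omega$, and those of $V$ lie in $H^2\subset L^\infty$.

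The first equation gives
$$
\begin{aligned}
v_2={}&\sum_{j=0,k}\big[\mathrm{Re}(z_j^2)R(2\omega_j)+|z_j|^2R(0)\big](s\chi_j^2)\\
&+2\big[\mathrm{Re}(z_0z_k)R(\omega_k+\omega_0)+\mathrm{Re}(z_0\bar z_k)R(\omega_k-\omega_0)\big](s\chi_0\chi_k).
\end{aligned}
$$
Inserting this in the second equation and collecting resonant terms gives
$$
h_0=i(\beta_{00}|z_0|^2+\beta_{0k}|z_k|^2)z_0+\tfrac12\epsilon g\,e^{-i\theta}\bar z_k,
$$
with the coefficients (3). The expression for $h_k$ follows by exchanging $0$ and $k$.

Set $f_j=-(i\omega_j+\gamma/2)z_j+h_j$, and define the residual
$$
\mathcal R=\Omega\,\partial_\theta U+(D_zU)f+\big(i\hat\omega+\tfrac\gamma2\big)U-i\mathcal J\mathcal F(\theta,V). \tag{10}
$$
Counting $z$ as order $\delta$, and $\gamma$, $\epsilon$, $\Omega-\Omega_*$ as order $\delta^2$, all terms through order $\delta^3$ cancel. Since $\mathcal R$ vanishes at $z=0$,
$$
\|D_z\mathcal R\|\le C\delta^3,\qquad \|\mathcal R\|\le C\delta^3|z|. \tag{11}
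$$

Finally, put $z_j=\delta Z_je^{-i(\omega_j+\gamma\sigma/2)t}$, and let a prime denote $d/d\tau$ with $\tau=\gamma t$. The equation $\dot z=f$ becomes
$$
\begin{aligned}
Z_0'&=\big[-\tfrac12+i\big(\tfrac\sigma2+\beta_{00}|Z_0|^2+\beta_{0k}|Z_k|^2\big)\big]Z_0+\tfrac\mu2\bar Z_k,\\
Z_k'&=\big[-\tfrac12+i\big(\tfrac\sigma2+\beta_{0k}|Z_0|^2+\beta_{kk}|Z_k|^2\big)\big]Z_k+\tfrac\mu2\bar Z_0 .
\end{aligned}\tag{12}
$$
We abbreviate this system as $Z'=\mathsf F(Z)$.

### C. Motion of the two amplitudes

Introduce $S=Z_0Z_k$, and define $n,d$ by $|Z_0|^2=n+d$ and $|Z_k|^2=n-d$. Then $n^2=|S|^2+d^2$, and
$$
S'=(-1+i\Delta)S+\mu n,\qquad n'=-n+\mu\,\mathrm{Re}\,S,\qquad d'=-d . \tag{13}
$$
Here $\Delta=\sigma+Kn+K_1d$ and $K_1=\beta_{00}-\beta_{kk}$. The last equation is the damped Manley–Rowe relation [7].

*Equilibria.* The origin of Eq. (12) has the exponents $\tfrac12(-1\pm\sqrt{\mu^2-\sigma^2})$. Any other equilibrium of Eq. (13) has
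$$
d=0,\qquad S=ne^{i\Phi},\qquad \Delta^2=\mu^2-1,\qquad \mu e^{i\Phi}=1+i\Delta .
$$
The linearization in $(n,\Phi)$ has trace $-1$ and determinant $nK\Delta$, and $d$ adds the exponent $-1$.

The branch $\Delta=\kappa\,\mathrm{sgn}K$ is thus linearly stable. It is the point $(n_*,\Phi_*)$ of Eq. (6), and it exists for $\tilde\sigma<\kappa$. On it, Eq. (12) gives $(\arg Z_0)'=K_1n_*/2$. Let $\mathcal B$ be its basin in $\mathbb C^2$. The other branch is a saddle and exists only for $\tilde\sigma<-\kappa$.

*Boundedness.* The function
$$
H=\mathrm{sgn}K\,\big[\tfrac12Kn^2+(\sigma+K_1d)n-\mu\,\mathrm{Im}\,S\big]
$$
satisfies
$$
H'=-H-\tfrac12|K|n^2-\mathrm{sgn}K\,K_1dn\le-H+\frac{K_1^2d^2}{2|K|}.
$$
Hence $H$ is bounded above. Since $H\ge|K|n^2/2-Cn$, every solution is bounded.

*Convergence.* As $d\to0$, the equation for $S$ tends to the planar system
$$
S'=[-1+i(\sigma+K|S|)]S+\mu|S|.
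$$
We apply Thieme's trichotomy [12]. It concerns a bounded solution of a locally Lipschitz, asymptotically autonomous planar system whose limit system has finitely many equilibria. The limit set of such a solution is an equilibrium, or contains a periodic orbit, or contains a closed chain of connecting orbits of the limit system.

Our limit flow contracts the locally finite measure $d^2S/|S|$ by the factor $e^{-\tau}$. It therefore has no bounded invariant region of positive measure, which excludes the last two cases. Every solution of Eq. (13) tends to an equilibrium.

Under the assumptions of Theorem 2(d), the only equilibrium is the origin. For $|\sigma|<\kappa$, there are only the origin and $(n_*,\Phi_*)$. The origin is then a saddle whose stable exponent is below $-1$. A solution tending to it has $d=O(e^{-2\tau})$, and this is compatible with $d=d(0)e^{-\tau}$ only if $d(0)=0$. Hence $\mathcal B$ contains all points with $|Z_0|\neq|Z_k|$.

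### D. Control of the remaining modes

The other modes are modulated with a strength of order $\delta$, much larger than their damping $\delta^2$. High modes can also be arbitrarily close to resonance with one another. We handle this by estimating the wave action $\|a\|^2$, which an exchange of quanta between two modes leaves unchanged. We use a symplectic decomposition, as in modulation theory [13], and normal-form corrections in the spirit of Ref. [14].

Write $(x,y)=\int xy$ and $\langle x,y\rangle=\mathrm{Re}\int\bar xy$. Let $e_\alpha=\partial_\alpha U$ be the derivatives of $U$ along the four real coordinates of $z$. They lie within $O(\delta)$ of $\psi_0,i\psi_0,\psi_k,i\psi_k$, so the matrix $\langle ie_\alpha,e_\beta\rangle$ has a bounded inverse. By the implicit function theorem, any $a$ of order $\delta$ decomposes as
$$
a=U(z,\theta)+y,\qquad \langle ie_\alpha,y\rangle=0 .
$$
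If $P$ projects onto $\psi_0$ and $\psi_k$, then $\|Py\|\le C\delta\|y\|$. Put $b=\dot z-f$.

**Lemma.** *Fix $M$ and $M_1$, and suppose $\|y(0)\|\le M_1\gamma$. There are constants $C,M'$ and a function $\mathcal Q=[1+O(\delta)]\|y\|^2$ such that, for small $\gamma$ and as long as $|z|\le M\delta$, we have $\|y\|\le M'\gamma$ and*
$$
|b|\le C\big(\delta^3|z|+\delta^3\|y\|+\|y\|^2\big), \tag{14}
$$
$$
\dot{\mathcal Q}\le-\tfrac\gamma2\mathcal Q+C\delta^3|z|\,\mathcal Q^{1/2}. \tag{15}
$$

*Proof.* We assume $\|y\|\le M'\gamma$ and choose $M'$ at the end. Constants denoted $C$ do not depend on $M'$.

**Step 1: the amplitudes.** In two dimensions $H^{1/2}\subset L^4$. Thus $\mathcal J$ maps $L^2$ to $L^4$ and, by duality, $L^{4/3}$ to $L^2$. Put $\eta=\mathcal J(y+\bar y)$. We have $\partial_v^2\mathcal F(\theta,V)=s+O(\delta)$ and $|\partial_v^3\mathcal F|\le1$, so Eqs. (9) and (10) give
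$$
\dot y=\mathcal Hy-\tfrac\gamma2y+\tfrac i2\mathcal J(s\eta^2)+\mathcal E-\mathcal R-\sum_\alpha b^\alpha e_\alpha, \tag{16}
$$
where
$$
\mathcal Hy=-i\hat\omega y+iT(y+\bar y),\qquad T=\mathcal J\,\partial_v\mathcal F(\theta,V)\,\mathcal J,\qquad \|\mathcal E\|\le C\delta\|y\|^2 .
$$
The operator $T$ is real and symmetric, so $\langle i\mathcal Hx,y\rangle+\langle ix,\mathcal Hy\rangle=0$. Differentiating Eq. (10) in $z$ yields
$$
\dot e_\alpha=\mathcal He_\alpha-\tfrac\gamma2e_\alpha-\sum_\beta(\partial_\alpha f^\beta)e_\beta+\partial_\alpha\mathcal R+(D_ze_\alpha)b .
$$
Now differentiate $\langle ie_\alpha,y\rangle=0$ in time. The terms containing $\mathcal H$ cancel. Those containing $\gamma$ or $\partial_\alpha f$ vanish by orthogonality. Solving for $b$ and using Eq. (11) gives Eq. (14).

**Step 2: a corrected action.** Expand $T=T_1+T_2+O(\delta^3)$, with
$$
T_1=\mathcal J\,sv_1\,\mathcal J,\qquad T_2=\mathcal J\big(sv_2+\tfrac12cv_1^2+\epsilon sw\sin\theta\big)\mathcal J .
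$$
Along $\dot y=\mathcal Hy$,
$$
\frac{d}{dt}\|y\|^2=-2\,\mathrm{Re}\,i(y,Ty).
$$
Only the products $y_iy_j$ appear here. Their frequencies are *sums* $\omega_i+\omega_j$, which have no finite accumulation point.

For a symmetric operator $X(z,\theta)$, define $\mathcal LX=\mathcal DX-i(\hat\omega X+X\hat\omega)$. We solve
$$
\mathcal LX_1=2iT_1,\qquad \mathcal LX_2=2iT_2-i(X_1T_1+T_1X_1). \tag{17}
$$
On a monomial, $\mathcal L$ multiplies the $(i,j)$ entry by $-i(\lambda+\omega_i+\omega_j)$. On the blocks where one of the two frequencies exceeds $|\lambda|+1$, its inverse is the norm-convergent integral
$$
i\int_0^\infty e^{-\rho\lambda}e^{-\rho\hat\omega}(\,\cdot\,)e^{-\rho\hat\omega}\,d\rho .
$$
The remaining block is a finite matrix. By (H1), no divisor vanishes in the first equation. In the second, a divisor can vanish only if $i,j\in\{0,k\}$, and we leave those resonant entries uncorrected. We obtain bounded symmetric operators $X_1=O(\delta)$ and $X_2=O(\delta^2)$.

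Define
$$
Q=\|y\|^2+\mathrm{Re}\,\big(y,(X_1+X_2)y\big)+\tfrac12\|X_1y\|^2 .
$$
We differentiate $Q$ along $\dot y=\mathcal Hy$. The operator $\hat\omega$ enters only through the bounded combinations in Eq. (17), so the calculation is justified by truncating to finitely many modes and passing to the limit. By Eq. (14), $\dot X_p=\mathcal DX_p+O(\delta^3)$.

Through order $\delta^2$, Eq. (17) cancels all nonresonant terms in $y_iy_j$. With $x=X_1y$, there remains the mixed term $2\,\mathrm{Re}\,i(x,T_1\bar y)$. The first equation in (17) gives
$$
\dot x=i\hat\omega x+2iT_1y+O(\delta^2\|y\|).
$$
The last term of $Q$ therefore contributes $2\,\mathrm{Re}\,i(\bar x,T_1y)$. The two pairings are complex conjugates, so these contributions add to zero.

The uncorrected entries contribute $O(\delta^2\|Py\|^2)=O(\delta^4\|y\|^2)$. In total, the derivative of $Q$ along $\mathcal H$ is $O(\delta^3\|y\|^2)$.

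**Step 3: the cubic term.** The term $\tfrac i2\mathcal J(s\eta^2)$ in Eq. (16) adds
$$
\mathcal C(y)=\int s\eta^2\,\mathrm{Im}(\mathcal Jy)
$$
to $d\|y\|^2/dt$. Let $\Pi_N$ project onto the first $N$ modes. Since $\mathcal J:L^2\to L^3$ is compact,
$$
|\mathcal C(y)-\mathcal C(\Pi_Ny)|\le o_N\|y\|^3,\qquad o_N\to0 .
$$
Choose $N$ with $o_NM'\le1/4$. The monomials of $\mathcal C(\Pi_Ny)$ have frequencies $\pm\omega_i\pm\omega_j\pm\omega_l$, none of which vanishes, by (H1). There is therefore a real cubic polynomial $Q_3(\Pi_Ny)$ whose derivative along $\dot y=-i\hat\omega y$ equals $-\mathcal C(\Pi_Ny)$. Set $\mathcal Q=Q+Q_3$.

**Step 4: closing the estimate.** The remaining contributions to $\dot{\mathcal Q}$ are as follows, with $C'$ depending on $M'$ and $N$.

- Damping contributes $-\gamma Q$.
- The residual contributes at most $C\delta^3|z|\|y\|$.
- The terms $b^\alpha e_\alpha$ contribute at most $C\delta|b|\|y\|$, because $\|Py\|\le C\delta\|y\|$.
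- All other terms are bounded by $C'(\delta\|y\|^3+\delta^3\|y\|^2)$.

Using Eq. (14) and $\|y\|\le M'\gamma$, and enlarging $C'$, we find
$$
\dot{\mathcal Q}\le\big(-\tfrac34\gamma+C'\delta^3\big)\|y\|^2+C\delta^3|z|\|y\| .
$$
This gives Eq. (15) for small $\gamma$. Consequently $\mathcal Q^{1/2}\le\max\{\mathcal Q^{1/2}(0),\,2CM\gamma\}$. Taking $M'>2\max\{M_1,2CM\}$, the assumed bound on $y$ can never be reached. ∎

### E. Return to the junction

*Proof of Theorem 1(a).* Repeat the Lemma with no amplitudes $z$, so that $U=0$, $y=a$ and $T_1=0$. The divisors in Eq. (17) are $\omega_i+\omega_j\pm\Omega$, which are nonzero by assumption. Hence $\dot{\mathcal Q}\le-\gamma\mathcal Q/2$. ∎

*Proof of Theorem 2.* The data (4) give $Z(0)=\zeta+O(\delta)$ and $\|y(0)\|=O(\gamma)$. Choose $M$ so that the solution of Eq. (12) starting at $\zeta$ stays in $|Z|\le M-1$, and enlarge it to cover the equilibria.

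Put $Y=\delta^{-3/2}\mathcal Q^{1/2}$. While $|Z|\le M$, the Lemma gives $Y=O(\delta^{1/2})$ and
$$
|Z'-\mathsf F(Z)|\le C\big(\delta|Z|+\delta^{1/2}Y\big)=O(\delta),\qquad
(Y^2)'\le-\tfrac12Y^2+C\delta^{1/2}|Z|Y . \tag{18}
$$
By Gronwall's inequality, $Z$ follows Eq. (12) with error $O(\delta)$ on any fixed interval of $\tau$.

For part (a), let $\mu^2<1+\sigma^2$, and let $W(Z)$ be a positive quadratic Lyapunov function for the linearization of Eq. (12) at the origin. By Eq. (18), $W+Y^2$ decays exponentially in a ball $|Z|\le\rho_0$ whose radius is independent of $\gamma$. This proves stability. It also proves part (d), since by Sec. IV C the solution enters any such ball in finite slow time.

If $\mu^2>1+\sigma^2$, the origin is a hyperbolic saddle. Choose a quadratic form $W$ that takes positive values and whose derivative along the linearized flow is at least $|Z|^2$. Then, in a small ball,
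$$
(W-Y^2)'\ge\tfrac14(|Z|^2+Y^2).
$$
Solutions with $y(0)=0$ and $W>0$ leave this ball, however close to $u_L$ they start. This proves instability.

For parts (b) and (c), let $\zeta\in\mathcal B$. After a finite slow time, $(n,\Phi,d)$ is close to $(n_*,\Phi_*,0)$, where $\Phi=\arg S$. A quadratic Lyapunov function $W$ of this equilibrium obeys
$$
W'\le-c_0W+C\delta W^{1/2},\qquad c_0>0 .
$$
The solution therefore remains near the equilibrium forever, so the Lemma applies for all time. Eventually the distance is $O(\delta)$.

Write $z_0=|z_0|e^{-i\vartheta}$. Since $(\arg Z_0)'=K_1n_*/2+O(\delta)$, we obtain the frequency in Eq. (6). Finally, $u=v_1+O(\gamma)$ and $z_0z_k=\gamma Se^{-i\Omega t}$ give Eq. (5). The description of $\mathcal B$ in part (c) was obtained in Sec. IV C. ∎

### F. Almost every bubble satisfies the hypotheses

*Proof of Proposition 1.* Let $\mathcal S$ be the open set of parameters in the proposition, with $A$ allowed to be any real number. It contains the whole plane $A=0$, where $L\geq1$.

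We first show that $\mathcal S$ is connected. On the rescaled unit disk, $L=-\ell^{-2}\nabla^2+c$, and $c$ depends only on $(A,B\ell)$. Lowering $\ell$ at fixed $(A,B\ell)$ raises the lowest eigenvalue toward the mean value $\bar c$, locally uniformly. Thus $\bar c>0$ on $\mathcal S$. Conversely, any compact path in $(A,B\ell)$ with $\bar c>0$ and $|\phi_+(\ell)|<\pi/2$ lifts to $\mathcal S$ for small $\ell$.

Such a path leads from any point to $A=0$. First increase $B\ell$, which adds only regions where $c>0$, until $\bar c>0$ for all smaller values of $|A|$. Then decrease $|A|$ to zero.

For each azimuthal number, the radial eigenvalue problem has simple eigenvalues. The frequencies and modes are therefore real analytic on $\mathcal S$. At $A=0$,
$$
\omega_j=\ell^{-1}\sqrt{\ell^2+\xi_j^2},
$$
where $\xi_j$ runs over $0$ and the positive zeros of the Bessel derivatives $J_m'$. For different integers $m\geq0$, these derivatives have no common positive zero. This result is due to Ashu; a proof is given in Ref. [15].

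The functions $\sqrt{\ell^2+\xi_j^2}$ thus have distinct branch points, except for the single one that equals $\ell$. They are linearly independent. No nontrivial integer relation among the frequencies can hold identically on $\mathcal S$, so each holds only on a null set. There are countably many relations, which proves (H1).

The coefficients $g$ and $K$ are locally quotients of analytic functions whose denominators do not vanish identically. It suffices to show that neither coefficient is identically zero. Take $A=0$ and a value of $\ell$ satisfying (H1). Then $s=0$ and $c=1$, so Eq. (3) gives $K>0$. Moreover,
$$
\partial_Ag\big|_{A=0}=\frac{4\chi_0}{\Omega_k^2-1}\int\mathrm{sech}(Br)\,\chi_k .
$$
Here $\chi_0$ is constant, and $\chi_k$ is independent of $B$ with $\chi_k(0)\ne0$. The integral is therefore nonzero for large $B$. A countable union over $k$ completes the proof. ∎

## V. Conclusions

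We have shown that a microwave field can keep the wall of a quasi-fluxon bubble oscillating near its natural frequency for all time. Reference [5] inferred this behavior from simulations. Here it follows from Eq. (1), for almost every stable bubble at weak damping, with the cutoffs (7) and the amplitude and frequency (6). The detached state requires a second mode and occupies windows of frequency. It also has a testable signature: the wall line at frequency $\nu$ is accompanied by a plasma line at $\Omega-\nu$ carrying the same action to leading order.

The result has limits. Theorem 2 is asymptotic in $\gamma$, and it requires the damping to be small compared with the spacing of the relevant modes. It does not cover the values $\gamma=0.1$, $\epsilon=0.2$ of Ref. [5], and we do not derive the cutoff $0.95$ reported there. For a large bubble with $B=1.2$, the windows found here begin near $1+\omega_0\approx1.35$. We have not analyzed the other sum resonances, such as $\Omega\approx2\omega_0$, nor shown that the detached motion is exactly quasiperiodic.

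For microwave detection, Eq. (7) describes a frequency-selective threshold device. Its threshold $\gamma/g$ decreases with the damping, and its output is parametrically larger than the linear response.
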